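\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\DeclareMathOperator*{\EE}{\mathbb E}
\DeclareMathOperator*{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\VSP}{\textnormal{\textsf{VSP}}}
\newcommand{\muin}{\mu_{\rm in}}
\newcommand{\muout}{\mu_{\rm out}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf A Second Moment Suffices to Separate Quantum One-Way Communication from Classical Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2010, Klartag and Regev proved that the Vector in Subspace Problem, which can be solved with one message of $O(\log n)$ qubits, requires $\Omega(n^{1/3})$ bits of classical communication, however many rounds are allowed. Their proof goes through spherical harmonics, the Radon transform, and a martingale argument. We give a short proof of the same theorem that needs none of these. It consists of a second moment computation, based on Gaussian hypercontractivity, and a Chernoff bound for independent random variables.
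\end{abstract}

\section{Introduction}

In communication complexity~\cite{KN97}, Alice and Bob each hold part of an input, and we count how much they must say to each other to compute a function of the whole. In the \emph{randomized} model they exchange bits, may toss coins, and must be right with probability at least $2/3$ on every legal input. In the \emph{quantum} model they exchange qubits instead. Raz~\cite{Raz99} showed that for partial functions the second model can be exponentially more efficient than the first. His quantum protocol has two rounds, which raised the question of whether a single quantum message can already beat every classical conversation by an exponential margin.

The first answers were partial. Bar-Yossef, Jayram, and Kerenidis~\cite{BJK04} and Gavinsky, Kempe, Kerenidis, Raz, and de Wolf~\cite{GKKRW07} obtained separations against one-way classical protocols. Gavinsky~\cite{Gav08} handled two-way protocols, but for a relation rather than a function. The question was settled by Klartag and Regev~\cite{KR11} using the \emph{Vector in Subspace Problem} ($\VSP$) of Kremer~\cite{Kre95}. Here Alice holds a unit vector $u\in\RR^n$, Bob holds an $n/2$-dimensional subspace $H$, and they must tell $u\in H$ from $u\in H^\perp$. Sending $u$ as a state on $\lceil\log_2 n\rceil$ qubits solves the problem. The theorem of~\cite{KR11} is that classical protocols need $\Omega(n^{1/3})$ bits.

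The work in~\cite{KR11} lies in showing that a random subspace samples a small subset of the sphere well. This is first done for hyperplanes, by diagonalizing the Radon transform and bounding the weight of the set on every level of spherical harmonics. The estimate is then iterated $n/2$ times, which calls for a truncated martingale and Bernstein-type inequalities. Later work has aimed at improving the exponent. Grupel~\cite{Gru16} proved an $\Omega(\sqrt n)$ bound for a restricted class of protocols, and Wang~\cite{Wan26} recently proved it for general protocols, matching an upper bound of Raz. Wang's proof also uses spherical harmonics, together with a decomposition of conditioned Gaussian measures and estimates for Wick tensors. We know of no earlier proof of the $\Omega(n^{1/3})$ bound other than those of~\cite{KR11} and~\cite{Wan26}.

Here we prove the theorem of Klartag and Regev, in its full form (Theorem~\ref{thm:main}), by a much shorter argument. The sampling estimate takes about a page (Sections~\ref{sec:block} and~\ref{sec:subspace}), and its only non-elementary ingredient is Nelson's hypercontractive inequality, applied once to the indicator of a set. We do not recover Wang's stronger bound. The communication theorem needs only the lower tail of the sampling estimate. An appendix supplies the upper tail, so that the two-sided sampling theorem of~\cite{KR11} is reproved as well.

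The closest earlier argument is Raz's sampling lemma~\cite[Lemma~4.1]{Raz99} (see also Milman and Wagner~\cite{MW03}), from which we take the idea of applying a Chernoff bound to independent samples inside the random subspace. That lemma concerns sets of fairly large measure. The use of hypercontractivity to treat small sets goes back to Kahn, Kalai, and Linial~\cite{KKL88}, and appears in both~\cite{GKKRW07} and~\cite{KR11}. The reduction from communication to sampling is that of~\cite{Raz99,KR11}. Our contribution is to let each independent sample be a whole \emph{block} of vectors, and to observe that one then needs to know nothing about a block beyond its second moment.

\section{Proof Sketch}

By the rectangle bound (Section~\ref{sec:comm}), it is enough to show that a random subspace rarely contains less than its share of a given set. The precise statement is Theorem~\ref{thm:lower}.

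\begin{theorem}[Informal]
Suppose $A\subseteq S^{n-1}$ has measure at least $e^{-L}$, and $H$ is a random subspace of dimension $m$. The relative measure of $A$ in the unit sphere of $H$ drops below $90\%$ of the measure of $A$ with probability at most $\exp(-\Omega(m/L^2))$.
\end{theorem}

Think of $H$ as the span of $m$ independent Gaussian vectors. Each of them points in a uniform direction of $H$, so one could try to estimate the relative measure of $A$ by counting how many of them point into $A$. For a set of measure $e^{-L}$ this fails once $L\gg\log m$, since typically none of them does.

However, $k$ Gaussian vectors give us $2^k$ sample points, namely their signed sums. Two such sums typically have correlation about $1/\sqrt k$. By hypercontractivity, correlation $\rho$ raises the probability that both points hit $A$ by a factor of at most $e^{2L|\rho|}$. So for $k=L^2$, the fraction of signed sums that hit $A$ has standard deviation at most a constant times its mean.

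Our $m$ vectors contain $m/L^2$ disjoint blocks of this size, and these give independent estimates of the measure of $A$. The estimates may have heavy upper tails, but they are non-negative, and for the \emph{lower} tail of a sum of independent non-negative variables a second moment is all that Chernoff's method requires. The failure probability is therefore $\exp(-\Omega(m/L^2))$. For the rectangle bound we want it to be $e^{-L}$, which gives $L\approx n^{1/3}$. As noted in~\cite{KR11}, spherical caps show that a sampling statement of this form cannot do better.

\section{Preliminaries}

\paragraph{General.}
All sets and functions called measurable are Borel. We write $\sigma$ and $\sigma_\cG$ for the uniform probability measures on the sphere $S^{n-1}$ and on the Grassmannian $\cG_{n,m}$ of $m$-dimensional subspaces of $\RR^n$, and $\gamma$ for the standard Gaussian measure on $\RR^n$. For a measurable $A\subseteq S^{n-1}$, let $\sigma_H(A)$ be the probability that a uniform unit vector of the subspace $H$ lies in $A$. The cone over $A$ is
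$$ \hat A=\{x\in\RR^n\setminus\{0\} \,;\, x/|x|\in A\}, $$
and it satisfies $\gamma(\hat A)=\sigma(A)$.

\paragraph{Gaussian matrices.}
A \emph{Gaussian matrix} has independent $N(0,1)$ entries. Let $G$ be an $n\times m$ Gaussian matrix with $m\le n$, and let $H$ be its column span. Then $H$ is uniform in $\cG_{n,m}$, and for every fixed unit vector $z\in\RR^m$ the vector $Gz$ has law $\gamma$ and satisfies
\begin{equation}\label{eq:cond}
 \PP[\,Gz\in\hat A \mid H\,]=\sigma_H(A) \qquad\text{almost surely.}
\end{equation}
Indeed, the law of $(Gz/|Gz|,H)$ is invariant under the orthogonal group, which acts transitively on the pairs consisting of an $m$-dimensional subspace and a unit vector in it. There is only one invariant probability measure on such pairs, and it is obtained by picking a uniform subspace and then a uniform unit vector in it.

\paragraph{Hypercontractivity.}
For unit vectors $z,z'\in\RR^m$, the vectors $Gz$ and $Gz'$ are standard Gaussians with correlation $\rho=z\cdot z'$ in each coordinate. Nelson's inequality~\cite{Nel73}, in its two-function form, says that $\EE[f(Gz)g(Gz')]\le\|f\|_{1+|\rho|}\|g\|_{1+|\rho|}$, the norms being taken with respect to $\gamma$. In particular, for every measurable $K\subseteq\RR^n$,
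\begin{equation}\label{eq:hyper}
 \PP[\,Gz\in K \text{ and } Gz'\in K\,]\le\gamma(K)^{2/(1+|\rho|)}.
\end{equation}
This is also the case $q=2$ of Lemma~\ref{lem:many}, whose short proof is included in the appendix.

\section{Communication Complexity}\label{sec:comm}

This section states the main theorem and reduces it to a lemma about rectangles, along the lines of~\cite[Section~4]{KR11}. Throughout the section $n$ is even.

\begin{definition}
Fix $0\le\vartheta<1/\sqrt2$. An input to $\VSP_\vartheta$ consists of $u\in S^{n-1}$, held by Alice, and $H\in\cG_{n,n/2}$, held by Bob, such that $u$ is within distance $\vartheta$ of one of $H$ and $H^\perp$. The answer is ``in'' in the first case and ``out'' in the second.

The finite version $\widetilde{\VSP}_\vartheta$ is the restriction to inputs in which $u$ is the direction of a vector and $H$ is the column span of an $n\times n/2$ matrix, where all entries are multiples of $2^{-\lceil 2\log_2 n\rceil}$ in $[-1,1]$.
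\end{definition}

If Alice sends the quantum state $u$ and Bob measures it according to $(H,H^\perp)$, the answer is right with probability at least $1-\vartheta^2>1/2$. With a constant number of copies, both problems thus have one-way protocols using $O(\log n)$ qubits.

Classical protocols may use shared randomness, and we take the answer to be the last bit sent. A protocol is \emph{measurable} if each message is a measurable function of the sender's input, the coins, and the earlier messages.

\begin{theorem}[Klartag and Regev~{\cite[Theorem~4.2]{KR11}}]\label{thm:main}
Every measurable randomized protocol for $\VSP_0$ with error at most $1/3$ communicates $\Omega(n^{1/3})$ bits. For each fixed $0<\vartheta<1/\sqrt2$, the same bound holds for all randomized protocols, measurable or not, for $\VSP_\vartheta$ and for $\widetilde{\VSP}_\vartheta$.
\end{theorem}

\begin{proof}
Assume $n\ge6000$ and put $L=\floor{(n/6000)^{1/3}}$. Let $\muin$ be the law of $(u,H)$ when $H$ is uniform in $\cG_{n,n/2}$ and $u$ is a uniform unit vector of $H$. Define $\muout$ in the same way with $u$ drawn from $H^\perp$. We will prove the following at the end of Section~\ref{sec:subspace}.

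\begin{lemma}\label{lem:rect}
For all measurable $A\subseteq S^{n-1}$ and $B\subseteq\cG_{n,n/2}$, both $\muin(A\times B)$ and $\muout(A\times B)$ are at least $0.9\,\sigma(A)\,\sigma_\cG(B)-e^{-L}$.
\end{lemma}

Take a measurable protocol for $\VSP_0$ that sends at most $D$ bits. Its error probabilities under $\muin$ and $\muout$ add up to at most $2/3$, and by averaging we can fix the coins so that this remains true. The transcripts now partition $S^{n-1}\times\cG_{n,n/2}$ into at most $2^D$ measurable rectangles $A\times B$, each with its own answer. A rectangle answering ``out'' contributes $\muin(A\times B)$ to the total error, and one answering ``in'' contributes $\muout(A\times B)$. The products $\sigma(A)\sigma_\cG(B)$ sum to $1$, so Lemma~\ref{lem:rect} gives
$$ 2/3\ \ge\ 0.9-2^De^{-L}. $$
Hence $D\ge L-3$, which proves the first claim.

For the second claim, a protocol for $\VSP_\vartheta$ also solves $\widetilde{\VSP}_\vartheta$. So it is enough to turn any protocol for $\widetilde{\VSP}_\vartheta$ into a measurable protocol for $\VSP_0$ of the same cost, and we do this for $n\ge4/\vartheta$. Bob picks a matrix $Q$ whose columns are an orthonormal basis of $H$, in a measurable way (say, by Gram--Schmidt on the projections of the coordinate vectors to $H$). The players round the entries of $u$ and $Q$ to the allowed precision, changing each by at most $n^{-2}$. This gives a direction $u'$ with $|u'-u|\le2/n$, and a matrix $Q'$ with $\|Q'-Q\|\le1/n$ in operator norm. In particular, the column span $H'$ of $Q'$ has dimension $n/2$.

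If $u\in H$, then $u=Qw$ with $|w|=1$, and $u$ is within $1/n$ of $Q'w\in H'$. If $u\in H^\perp$, then every unit vector $Q'w$ of $H'$ has $|w|\le2$ and so $|u\cdot Q'w|=|u\cdot(Q'-Q)w|\le2/n$. Thus $u$ is within $2/n$ of $(H')^\perp$. As $4/n\le\vartheta$, in both cases $(u',H')$ is a legal input to $\widetilde{\VSP}_\vartheta$ with the same answer as $(u,H)$. Running the given protocol on it is measurable, since the rounding maps are measurable and take finitely many values.
\end{proof}

\section{Sampling Sets by Signed Sums}\label{sec:block}

We now analyze a single block. Fix a measurable $A\subseteq S^{n-1}$ of positive measure. For an $n\times k$ matrix $G$, define
\begin{equation}\label{eq:Y}
 Y(G)=\frac{1}{\sigma(A)}\,\PP_z[\,Gz\in\hat A\,], \qquad z \text{ uniform in } \{\pm 1/\sqrt k\}^k .
\end{equation}
In words, $Y(G)$ is the fraction of signed sums of the columns that point into $A$, divided by $\sigma(A)$.

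\begin{lemma}\label{lem:block}
If $\sigma(A)\ge e^{-L}$ and $G$ is an $n\times k$ Gaussian matrix, then
$$ \EE[Y(G)]=1 \qquad\text{and}\qquad \EE[Y(G)^2]\le2\exp(2L^2/k). $$
\end{lemma}

\begin{proof}
The mean is $1$ because $Gz$ has law $\gamma$ for every $z$. Let $z'$ be an independent copy of $z$ and put $\rho=z\cdot z'$. Exchanging the order of expectation and using~\eqref{eq:hyper},
$$ \EE[Y(G)^2]=\EE_{z,z'}\left[\frac{\PP_G[\,Gz\in\hat A\text{ and }Gz'\in\hat A\,]}{\sigma(A)^2}\right]
 \le\EE\big[\sigma(A)^{-2|\rho|/(1+|\rho|)}\big]\le\EE\big[e^{2L|\rho|}\big]. $$
Since $\rho$ is the average of $k$ independent uniform signs, the last expression is at most
$$ \EE\big[e^{2L\rho}+e^{-2L\rho}\big]=2\cosh(2L/k)^k\le2\exp(2L^2/k). \qedhere $$
\end{proof}

\section{Sampling Sets by Random Subspaces}\label{sec:subspace}

Averaging over independent blocks now gives the sampling estimate.

\begin{theorem}\label{thm:lower}
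Let $L\ge1$ and $1\le m\le n$ be integers, let $A\subseteq S^{n-1}$ be measurable with $\sigma(A)\ge e^{-L}$, and let $H$ be uniform in $\cG_{n,m}$. Then for all $0<t<1$,
$$ \PP\big[\,\sigma_H(A)\le(1-t)\,\sigma(A)\,\big]\le\exp\left(-\frac{t^2}{30}\left\lfloor\frac{m}{L^2}\right\rfloor\right). $$
\end{theorem}

\begin{proof}
Put $X=\sigma_H(A)/\sigma(A)$ and $r=\floor{m/L^2}$; we may assume $r\ge1$. Realize $H$ as the column span of an $n\times m$ Gaussian matrix $G$. Let $G_1,\ldots,G_r$ be disjoint blocks of $L^2$ columns of $G$, and let $Y_j=Y(G_j)$. These variables are independent, identically distributed, and non-negative. By Lemma~\ref{lem:block}, they have mean $1$ and second moment at most $2e^2<15$.

For each $z$ in~\eqref{eq:Y}, the vector $G_jz$ is the image under $G$ of a fixed unit vector, namely $z$ padded with zeros. So averaging~\eqref{eq:cond} over $z$ gives $\EE[Y_j\mid H]=X$, and hence
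$$ rX=\EE[\,Y_1+\cdots+Y_r\mid H\,]. $$
Let $\lambda>0$. By Jensen's inequality, independence, and the bound $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
$$ \EE\big[e^{-\lambda rX}\big]\le\EE\big[e^{-\lambda(Y_1+\cdots+Y_r)}\big]
 \le\Big(1-\lambda+\tfrac{15}{2}\lambda^2\Big)^r\le\exp\Big(-r\lambda+\tfrac{15}{2}r\lambda^2\Big). $$
Markov's inequality gives $\PP[X\le1-t]\le\exp(-r\lambda t+\tfrac{15}{2}r\lambda^2)$, and we take $\lambda=t/15$.
\end{proof}

We can now supply the lemma left unproved in Section~\ref{sec:comm}, which completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
If $\sigma(A)<e^{-L}$, the claimed lower bound is negative. Otherwise, apply Theorem~\ref{thm:lower} with $t=0.1$ and $m=n/2\ge3000L^3$. It shows that $\sigma_H(A)\ge0.9\,\sigma(A)$ outside a set of subspaces of measure at most $e^{-L}$. Therefore
$$ \muin(A\times B)=\int_B\sigma_H(A)\,{\rm d}\sigma_\cG(H)\ge0.9\,\sigma(A)\big(\sigma_\cG(B)-e^{-L}\big)\ge0.9\,\sigma(A)\,\sigma_\cG(B)-e^{-L}. $$
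The same argument applies to $\muout$, because $H^\perp$ is also uniform in $\cG_{n,n/2}$.
\end{proof}

\appendix

\section{The Upper Tail}

The sampling theorem of~\cite{KR11} also bounds the probability that $\sigma_H(A)$ is too large. This plays no role in Theorem~\ref{thm:main}, but it follows by repeating the computation of Lemma~\ref{lem:block} with a higher moment.

\begin{theorem}\label{thm:upper}
Under the assumptions of Theorem~\ref{thm:lower},
$$ \PP\big[\,\sigma_H(A)\ge1.1\,\sigma(A)\,\big]\le C\exp(-cm/L^2), $$
where $C,c>0$ are universal constants.
\end{theorem}

Take $L=\lceil n^{1/3}\rceil$ in Theorems~\ref{thm:lower} and~\ref{thm:upper}. We find that whenever $m\ge n/10$ and $\sigma(A)\ge\exp(-n^{1/3})$, the ratio $\sigma_H(A)/\sigma(A)$ lies in $(0.9,1.1)$ with probability at least $1-C'\exp(-c'n^{1/3})$, for universal $C',c'>0$. This is~\cite[Theorem~6.1]{KR11}.

We need a version of~\eqref{eq:hyper} for several vectors. It is a special case of an inequality of Chen, Dafnis, and Paouris~\cite{CDP15}, and the proof below follows Neveu's proof of hypercontractivity~\cite{Nev76}.

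\begin{lemma}\label{lem:many}
Let $z_1,\ldots,z_q\in\RR^m$ be unit vectors, let $p$ be the largest eigenvalue of their Gram matrix, and let $G$ be an $n\times m$ Gaussian matrix. Then for every measurable $K\subseteq\RR^n$,
$$ \PP[\,Gz_i\in K\text{ for all }i\,]\le\gamma(K)^{q/p}. $$
\end{lemma}

\begin{proof}
Let $(B_t)_{0\le t\le1}$ be a standard Brownian motion in the space of $n\times m$ matrices with $B_1=G$, and let $\mathcal F_t$ be its filtration. Fix $\delta>0$ and put $M_i(t)=\delta+\PP[Gz_i\in K\mid\mathcal F_t]$. This is a martingale of the Brownian motion $B_tz_i$ with values in $[\delta,1+\delta]$, so ${\rm d}M_i=M_i\,v_i\cdot({\rm d}B_t\,z_i)$ for an adapted process $v_i$ in $\RR^n$. By It\^o's formula, $N=\prod_iM_i^{1/p}$ has drift
$$ \frac{N}{2p^2}\Big(\sum_{i,j}(v_i\cdot v_j)(z_i\cdot z_j)-p\sum_i|v_i|^2\Big). $$
This is non-positive, by the definition of $p$ applied to each of the $n$ coordinates of the $v_i$. Since $N$ is bounded, it is a supermartingale, and the probability in question is at most $\EE[N(1)]\le N(0)=(\delta+\gamma(K))^{q/p}$. Now let $\delta\to0$.
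\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Keep the notation $X$ and $G$ from the proof of Theorem~\ref{thm:lower}, but treat all of $G$ as one block, so that $X=\EE[Y(G)\mid H]$. For an integer $q\ge1$, let $z_1,\ldots,z_q$ be independent and uniform in $\{\pm1/\sqrt m\}^m$, and let $s\ge1$ be the operator norm of the matrix with these columns. Jensen's inequality and Lemma~\ref{lem:many}, with $p=s^2$, give
$$ \EE[X^q]\le\EE[Y(G)^q]\le\EE\big[\sigma(A)^{-q(1-s^{-2})}\big]\le\EE\big[e^{2Lq(s-1)}\big]. $$
The standard bound on the norm of a random sign matrix~\cite[Theorem~5.39]{Ver12} states that
$$ s\le1+C_0(\sqrt q+W)/\sqrt m, $$
where $C_0$ is a universal constant and $W\ge0$ is a random variable with $\PP[W>w]\le2e^{-w^2}$ for all $w\ge0$. Integrating this tail gives $\EE[e^{W^2/2}]\le3$. With $\eta=2C_0L\sqrt{q/m}$ we have
$$ 2Lq(s-1)\le\eta q+\eta\sqrt q\,W\le(\eta+\eta^2/2)\,q+W^2/2, $$
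and so $\EE[X^q]\le3\exp((\eta+\eta^2/2)q)$. Choose $q=\floor{m/(40C_0L)^2}$, which makes $\eta\le1/20$. Then Markov's inequality gives $\PP[X\ge1.1]\le1.1^{-q}\,\EE[X^q]\le3e^{-q/25}$. This last bound is trivially true when $q=0$, and the theorem follows.
\end{proof}

\end{document}
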